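\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{recall}[thm]{Recall}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{construction}[thm]{Construction}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bS}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
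\newcommand{\cV}{\mathcal V}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Hck}{\mathrm{Hck}}
\newcommand{\Sph}{\mathrm{Sph}}
\newcommand{\Sphb}{\mathrm{Sph}^{\mathrm b}}
\newcommand{\hSph}{\widehat{\mathrm{Sph}}}
\newcommand{\Cons}{\mathrm{Cons}}
\newcommand{\Shv}{\mathrm{Shv}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Prl}{\mathrm{Pr}^{\mathrm L}}
\newcommand{\Cat}{\widehat{\mathrm{Cat}}_\infty}
\newcommand{\Mon}{\mathrm{MonCat}}
\newcommand{\Tup}{\mathrm{Tup}}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator*{\colim}{colim}

\title{The $\E_3$ fusion-convolution product on the affine Grassmannian via real cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Nocera says that convolution on the spherical Hecke category of a complex reductive group underlies an $\E_3$-monoidal structure, for arbitrary presentable stable coefficients. We give a short proof. Its geometric content is one statement: when points of the plane move to a common centre along real segments, a morphism between convolution products at the initial points extends uniquely over the whole motion. This follows from homotopy invariance of sheaf cohomology. The proof uses neither the Ran space nor a stratification of the Beilinson--Drinfeld Grassmannian.
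\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main results}

Fix a complex reductive group $G$, with arc group $G_\cO$, loop group $G_\cK$ and affine Grassmannian $\Gr=G_\cK/G_\cO$. All three are taken with the complex topology. We give a new proof of the main theorem of \cite{Noc}, which uses none of the intermediate results of that paper.

Choose an embedding $G\subset\mathrm{GL}_r$, and let $\Gr^{(N)}\subset\Gr$ be the compact subspace where $z^Ng^{\pm1}$ has no pole. For large $\ell$, the arc group acts on it through $G_\cO^{(\ell)}=G(\C[z]/z^\ell)$.

\begin{notation}
The coefficient category $\cE$ is a presentable stable symmetric monoidal $\infty$-category, that is, a stable commutative algebra in $\Prl$. We write $\Prl_\cE$ for the symmetric monoidal $\infty$-category of $\cE$-modules in $\Prl$.\footnote{This is \cite[Notation 1.3]{Noc}. The appendix of that paper also asks right adjoints to be $\cE$-linear, which cannot be required of the unit of convolution. For $G=\mathbb G_m$ and complex coefficients, its right adjoint takes homotopy fixed points for $S^1$, and this does not commute with tensoring by $\bigoplus_{n\geq0}\C[2n]$.}
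\end{notation}

\begin{defin}\label{def-Sph}
The equivariant constructible sheaves on $\Gr^{(N)}$ and on $\Gr$ form the $\infty$-categories
\[
\Sph_N(\cE)=\lim_{[n]\in\Delta}\Cons\big((G_\cO^{(\ell)})^n\times\Gr^{(N)};\cE\big),\qquad
\Cons_{G_\cO}(\Gr;\cE)=\colim_N\Sph_N(\cE).
\]
Constructible means locally constant on the strata given by the $G_\cO$-orbits, with no condition on stalks. The colimit is taken along direct images, in $\Prl_\cE$.
\end{defin}

\begin{thm}[Main result, {\cite[Theorem 1.4]{Noc}}]\label{main}
For all $G$ and $\cE$, the $\infty$-category $\Cons_{G_\cO}(\Gr;\cE)$ underlies an object
\[
\Sph(G;\cE)^\otimes\in\Alg_{\E_3}(\Prl_\cE).
\]
On sheaves supported on some $\Gr^{(N)}$, its product is convolution.
\end{thm}

\begin{cor}\label{small}
Suppose that the subcategory $\cE^\omega$ of compact objects contains the unit and is closed under tensor products. Then the sheaves supported on some $\Gr^{(N)}$ and with stalks in $\cE^\omega$ form an $\E_3$-monoidal subcategory. Its Ind-completion, the renormalized spherical category, is $\E_3$-monoidal as well.
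\end{cor}

\begin{rem}\label{conventions}
The colimit in Definition \ref{def-Sph} can also be formed in $\mathrm{Pr}^{\mathrm R}$, as in \cite[\S4]{Noc}. One then gets the limit $\hSph(\cE)$ of the $\Sph_N(\cE)$ along inverse images. We show in Appendix \ref{app-colimits} that the two colimits are equivalent in $\Prl_\cE$, so the existence statement of Theorem \ref{main} holds with either convention.

That equivalence is a Serre functor, and the last sentence of the theorem refers to Definition \ref{def-Sph}. On $\hSph(\cE)$ the usual formula for convolution does not preserve colimits: for $G=\mathbb G_m$ it reads $(A\star B)_n=\prod_{a+b=n}A_a\otimes B_b$.
\end{rem}

\subsection{Motivation: fusion for complexes}

Following Beilinson and Drinfeld \cite{BD}, Mirkovi\'c and Vilonen \cite[\S5]{MV} prove that convolution of perverse sheaves is commutative by placing the factors at two moving points of a curve. The resulting family is locally acyclic, so it is the intermediate extension of its restriction to the locus of distinct points. On that locus the factors can be exchanged. See \cite{Ric} and \cite[\S VI.9]{FS} for later versions of this argument.

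For complexes, restriction to the locus of distinct points is not fully faithful, because the link of the diagonal is a circle. The derived category is nevertheless a factorizable monoidal category. This was observed by Gaitsgory and Lurie, and Campbell and Raskin \cite{CR} prove the derived Satake equivalence in that form.

Nocera \cite{Noc} obtains the $\E_3$-structure from a constructible factorizable cosheaf on the Ran space, through \cite[Theorem 5.5.4.10]{HA}. His proof needs Whitney stratifications of the Beilinson--Drinfeld and convolution Grassmannians \cite{Nad}, an equivariant stratified homotopy invariance theorem for them \cite{NP}, and a theory of constructible sheaves on stratified pro-stacks built on exodromy \cite{PT}. The structure is then transferred from the Ran space to a point, and units are added at the end.

\begin{rem}[What is new here]
We keep the classical argument, but approach the diagonal along a real segment. The link of $0$ in $[0,1]$ is a point, so restriction to $(0,1]$ is fully faithful on families of convolution products of arbitrary complexes. Using only these families makes all the steps in the previous paragraph unnecessary.

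The other ideas are borrowed. The decomposition of $\E_3$ into fusion and convolution is as in \cite{Noc}. Rescaling the Beilinson--Drinfeld Grassmannian is used in \cite{HY} and \cite{NP}. Our colimit over parameter spaces is a form of the singular construction of Suslin and Morel--Voevodsky \cite{MoV}. Lemma \ref{unfurl} is a variant of Barwick's unfurling \cite{Bar}.
\end{rem}

\subsection{Outline of the work}

In Section \ref{sec-conv} we attach a convolution category to a finite set of points of $\C$ depending continuously on a parameter. In Section \ref{sec-cone} we prove that its subcategory of convolution products does not change when the set of points is replaced by its cone (Theorem \ref{cone}).

In Section \ref{sec-E3} we take the colimit of these subcategories over all families of points in a subset $U\subset\C$. The colimits multiply along disjoint unions, and the cone theorem identifies each of them, for $U$ convex, with the spherical category at one point. Two standard results on little cubes (Recall \ref{cubes}) then give the $\E_3$-structure.

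Appendix \ref{app-sheaves} collects the general sheaf theory we need. Appendix \ref{app-colimits} serves only Remark \ref{conventions}.

\section{Convolution over a parameter space}\label{sec-conv}

Until \S\ref{sec-main}, sheaves take values in spectra. Spaces, stacks and the $\infty$-category $\cD(Y)$ of all sheaves on a stack $Y$ are defined in \S\ref{app-stacks}. We write $\Mon$ for the $\infty$-category of large monoidal $\infty$-categories.

\subsection{The Beilinson--Drinfeld setting}

\begin{notation}
A \emph{cube} is a space $[0,1]^k$ with $k\geq0$. Maps of cubes are arbitrary continuous maps. A \emph{system} over a cube $S$ is a finite set $x$, possibly empty, of continuous functions $S\to\C$. Two systems $x,y$ are \emph{disjoint} if $a(s)\neq b(s)$ for all $a\in x$, $b\in y$, $s\in S$. We write $a$ for the system $\{a\}$.

Put $f_x=\prod_{a\in x}(z-a)$. For a space $T$ over $S$, let $C(T)$ be the ring of continuous complex functions on $T$, and $\cO_x(T)$ the $f_x$-adic completion of $C(T)[z]$. For $w\subset x$, let $G_{\cO,x}\subset G_{\cK,x,w}$ be the sheaves of groups over $S$ associated with
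\[
T\mapsto G(\cO_x(T)),\qquad T\mapsto G(\cO_x(T)[f_w^{-1}]).
\]
They commute with pullback along maps of cubes, since repeated factors affect neither the completion nor the localization. A superscript $(N)$ imposes the condition that $f_w^Ng^{\pm1}$ has entries in $\cO_x$.
\end{notation}

\begin{prop}\label{BD}
\begin{enumerate}
\item If $x$ is the union of pairwise disjoint systems $x_i$, then $G_{\cO,x}$ and $G_{\cK,x,w}$ are the products over $S$ of the $G_{\cO,x_i}$ and of the $G_{\cK,x_i,w\cap x_i}$.
\item The quotient $\Gr_w=G_{\cK,x,w}/G_{\cO,x}$ and its subsheaves $\Gr_w^{(N)}$ do not depend on $x\supset w$. The coordinate $z-a$ identifies $\Gr_a$ with $S\times\Gr$.
\item $\Gr_w^{(N)}$ is closed in $\Gr_w$ and proper over $S$.
\item $G_{\cO,x}$ is covered by open substacks isomorphic over $S$ to products $F\times S'$, with $F$ a stack and $S'\subset S$ open.
\end{enumerate}
\end{prop}

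\begin{proof}
Part (1) is the Chinese remainder theorem. The others are standard algebraic facts over $\mathbb A^{|x|}$, pulled back to $S$. To transport them, send a presheaf $F$ on affine schemes to the sheaf associated with $T\mapsto F(C(T))$. This preserves colimits and finite limits, and it takes \'etale covers to covers by the implicit function theorem. So it preserves \'etale quotients, and takes a separated scheme of finite type to its space of complex points.

The algebraic quotient in (2) classifies $G$-torsors on $\operatorname{Spec}\cO_x$ trivialized away from $f_w=0$. By the Beauville--Laszlo theorem \cite{BL}, such data depend only on the $f_w$-adic completion $\cO_w$. They form the Beilinson--Drinfeld Grassmannian, in which a bound on the poles defines a closed subscheme projective over the base \cite[Theorem 3.1.3, Proposition 3.1.9]{Zhu}. This gives (2) and (3).

The algebraic group in (4) is the limit of the Weil restrictions $H_k=G(\cO_x/f_x^k)$, which are smooth and affine over the base. Each $H_{k+1}\to H_k$ is a torsor under $\mathbb G_a^{|x|\dim G}$, and is trivial since $H_k$ is affine. So the limit is isomorphic to $H_1\times\mathbb A^{\mathbb N}$ over the base. Finally, $H_1(\C)\to\C^{|x|}$ is a submersion.
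\end{proof}

\begin{defin}
For a nonempty finite totally ordered set $Q$, let $\Hck_Q(x,w)$ be the fibre product of $Q$ copies of $BG_{\cO,x}$ over $BG_{\cK,x,w}$, the classifying stacks being relative to $S$. It classifies chains of torsors, with vertices indexed by $Q$, that are identified away from $w$:
\[
\Hck_Q(x,w)=G_{\cO,x}\backslash G_{\cK,x,w}\times^{G_{\cO,x}}\dots\times^{G_{\cO,x}}G_{\cK,x,w}/G_{\cO,x}\qquad(|Q|-1\text{ factors}).
\]
We omit $Q$ when it has two elements. Bounding each factor by $N$ defines a closed substack $\Hck_Q^{(N)}(x,w)$. A sheaf is \emph{bounded} if it is the direct image of a sheaf on one of these substacks. Let $\cH(S,x)\subset\cD(\Hck(x,x))$ be the full subcategory of bounded sheaves.
\end{defin}

By Proposition \ref{BD}(3), the first vertex gives a proper map $\Hck_Q^{(N)}(x,w)\to BG_{\cO,x}$. For $w\subset x\subset y$, Proposition \ref{BD}(2) gives
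\begin{equation}\label{gluing}
\Hck_Q(y,w)\simeq BG_{\cO,y}\times_{BG_{\cO,x}}\Hck_Q(x,w),
\end{equation}
again using the first vertex. Indeed, both sides are fibred over $BG_{\cO,y}$ with fibre $\Gr_w^{|Q|-1}$.

For $S=*$ and $x=\{0\}$ we write $\Hck=G_\cO\backslash\Gr$ and $\Sphb=\cH(*,0)$. By Proposition \ref{models}, $\Sphb$ is the union of the $\infty$-categories $\Sph_N=\Sph_N(\Sp)$.

\subsection{Functoriality of the convolution diagram}

\begin{defin}
An object of the category $\cJ$ is a cube $S$ with a finite family $(x_i)_{i\in I}$ of systems over it. A morphism $(S,(x_i)_{i\in I})\to(S',(y_j)_{j\in I'})$ consists of a map $\phi\colon S'\to S$ and a partially defined map $\alpha$ from $I$ to $I'$. For each $j$, the systems $\phi^*x_i$ with $\alpha(i)=j$ must be pairwise disjoint and contained in $y_j$. We denote their union by $w_j$.
\end{defin}

\begin{prop}\label{functor}
There is a functor $\cH\colon\cJ\to\Mon$ taking $(S,(x_i))$ to $\prod_i\cH(S,x_i)$. The product $\star$ of $\cH(S,x)$ is convolution: it is $m_*p^*(-\boxtimes-)$ for the span
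\[
\Hck(x,x)^2\xleftarrow{\ p\ }\Hck_{[2]}(x,x)\xrightarrow{\ m\ }\Hck(x,x).
\]
The $j$-th component of $\cH(\phi,\alpha)$ is given by the same formula for the span
\[
\prod_{\alpha(i)=j}\Hck(x_i,x_i)\longleftarrow\Hck(y_j,w_j)\longrightarrow\Hck(y_j,y_j).
\]
\end{prop}

\begin{proof}
We apply Lemma \ref{unfurl} to $\cI=\cJ\times\Delta^\op$.

\emph{The diagram.} An arrow $u\colon(S,(x_i),[n])\to(S',(y_j),[n'])$ consists of $(\phi,\alpha)$ and a monotone map $\theta\colon[n']\to[n]$. Let $Z(u)$ be the tuple of stacks
\[
Z(u)_{j,k}=\Hck_{[\theta(k-1),\theta(k)]}(y_j,w_j),\qquad j\in I',\quad1\leq k\leq n'.
\]
For a composite $u''uu'$ we define $Z(u''uu')\to Z(u)$ as follows. The index $(j,k)$ goes to $(\alpha''(j),l)$, where $\theta''(l-1)<k\leq\theta''(l)$, whenever these exist. On the corresponding components, we keep the vertices $\theta'(e)$ with $\theta(k-1)\leq e\leq\theta(k)$ and restrict the chain to the completion along $y_j$.

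This restriction is well defined. A point at which the longer chain is modified either comes from $w_j$ or is disjoint from $y_j$, and in the second case its equation becomes a unit. Thus all the maps are induced by maps of vertex sets and by the canonical homomorphisms between completions and localizations of $C(T)[z]$. These compose strictly, so $Z$ is a functor on $\Tw(\cI)$. Condition (a) of the lemma is clear.

\emph{Condition (b).} Fix composable arrows $u,v$ and a component $\Hck_{[k_0,k_1]}(y,x)$ of $Z(v)$. The corresponding component of $Z(vu)$ is $\Hck_{[\theta(k_0),\theta(k_1)]}(y,w)$, where $w\subset x$ and $\theta$ belongs to $u$. By Proposition \ref{BD}(1), we must show that the square
\[
\begin{CD}
\Hck_{[\theta(k_0),\theta(k_1)]}(y,w)@>>>\prod_{k_0<k\leq k_1}\Hck_{[\theta(k-1),\theta(k)]}(x,w)\\
@VVV@VVV\\
\Hck_{[k_0,k_1]}(y,x)@>>>\prod_{k_0<k\leq k_1}\Hck_{[k-1,k]}(x,x)
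\end{CD}
\]
is cartesian, the products being over the last cube. By \eqref{gluing}, the left column is a base change of the same column for $y=x$. When $y=x$, each stack on the left is the iterated fibre product over $BG_{\cO,x}$ of the factors on its right. The claim follows.

\emph{Condition (c).} By Proposition \ref{BD}(1) and (2), poles can be bounded on each of the completions along the $\phi^*x_i$ separately. So $p_u^*$ preserves bounded sheaves. A component of $m_u$ maps each $\Hck^{(N)}_Q(y_j,w_j)$ into some $\Hck^{(N')}(y_j,y_j)$, and this map is proper because both stacks are proper over $BG_{\cO,y_j}$. So $m_{u*}$ preserves bounded sheaves. It satisfies base change and the K\"unneth formula on them, by Recall \ref{sheaves}(1) applied to this proper map and to the closed embeddings.

We obtain a functor $(S,(x_i),[n])\mapsto\prod_i\cH(S,x_i)^n$. The $n$ edges $[1]\to[n]$ induce the projections, so it is a monoid object in the simplicial variable.
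\end{proof}

\section{Contraction along real segments}\label{sec-cone}

\subsection{Families of convolution products}

Let $A\in\Sphb$ and $a\in x$. The coordinate $z-a$ identifies $\Hck(a,a)$ with $S\times\Hck$. We write $A_a$ for the pullback of $A$ to this stack, and also for its image in $\cH(S,x)$.

\begin{defin}
Let $\cC(S,x)\subset\cH(S,x)$ be the full monoidal subcategory of objects equivalent to a product
\begin{equation}\label{product}
A_{1,a_1}\star\dots\star A_{n,a_n},\qquad n\geq0,\quad A_i\in\Sphb,\quad a_i\in x.
\end{equation}
\end{defin}

\begin{lem}\label{subfunctor}
The subcategories $\prod_i\cC(S,x_i)$ define a subfunctor $\cC\colon\cJ\to\Mon$ of $\cH$. For a constant $c\in\C$, the functor $\Sphb\simeq\cC(*,c)\to\cC(S,c)$ is an equivalence.
\end{lem}

\begin{proof}
Under $\star$, the category $\prod_i\cC(S,x_i)$ is generated by tuples with one entry $A_a$ and units elsewhere. The monoidal functor $\cH(\phi,\alpha)$ sends such a tuple either to the unit or to a tuple of the same kind, with entry $A_{\phi^*a}$.

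The functor in the second assertion is pullback along $S\times\Hck\to\Hck$. It is essentially surjective because it is monoidal, and fully faithful by Lemma \ref{homotopy}.
\end{proof}

We will use the following description of \eqref{product}. Choose $N$ such that all $A_i$ are supported on $\Hck^{(N)}$. Taking products over $S$, put
\[
W=\prod_{i=1}^nG^{(N)}_{\cK,x,a_i},\qquad X=W/G_{\cO,x}^{n+1},
\]
where $(h_0,\dots,h_n)$ acts by $g_i\mapsto h_{i-1}g_ih_i^{-1}$. Multiplication is a proper map $m\colon X\to\Hck(x,x)$. Expanding each $g_i$ in the coordinate $z-a_i$ gives a map $p\colon X\to(\Hck^{(N)})^n$. By proper base change,
\begin{equation}\label{formula}
A_{1,a_1}\star\dots\star A_{n,a_n}\simeq m_*p^*(A_1\boxtimes\dots\boxtimes A_n).
\end{equation}

\subsection{The cone theorem}

For a stack $Y$ over $[0,1]$, let $\iota\colon Y^\circ\to Y$ be the preimage of $(0,1]$. Call $B\in\cD(Y)$ \emph{extended} if it lies in the essential image of the fully faithful functor $\iota_*$. Equivalently, $\map(A,B)\to\map(\iota^*A,\iota^*B)$ is an equivalence for all $A$.

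\begin{lem}\label{extended}
For any system $x$ over $S\times[0,1]$, all objects of $\cC(S\times[0,1],x)$ are extended.
\end{lem}

\begin{proof}
We make three observations.
\begin{enumerate}
\item[(i)] Direct images over $[0,1]$ preserve extended sheaves, since they commute with $\iota_*$.
\item[(ii)] If $Y=\colim Y_k$ and $B$ is extended on each $Y_k$, then $B$ is extended, because the mapping spectra on $Y$ and $Y^\circ$ are the corresponding limits. Since $\iota_*$ commutes with restriction to open substacks, the property can be checked on an open cover.
\item[(iii)] If $J$ is an interval open in $[0,1]$, the pullback $B$ to $F\times J$ of any sheaf $A$ on a stack $F$ is extended. Indeed, by (ii) we may suppose that $F$ is a space. Let $V\subset F$ be open and let $J'$ be a nonempty interval open in $J$. Both $J'$ and $J'\setminus\{0\}$ are contractible. By Lemma \ref{homotopy}, both $B$ and $\iota_*\iota^*B$ have sections $A(V)$ on $V\times J'$. These open sets and $\varnothing$ form a basis closed under intersections, so the two sheaves agree.
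\end{enumerate}

By (i) and \eqref{formula}, it suffices to show that $B=p^*(A_1\boxtimes\dots\boxtimes A_n)$ is extended on $X$. By (ii), we may pull it back to the terms $W_k=W\times G_{\cO,x}^{(n+1)k}$ of the \v Cech nerve of $W\to X$. By Proposition \ref{BD}(2), the map
\[
W_k\longrightarrow(\Gr^{(N)})^n\times S\times[0,1]
\]
is a torsor under a power of $G_{\cO,x}$, and $B|_{W_k}$ is pulled back from $(\Gr^{(N)})^n$. By Proposition \ref{BD}(4), $W_k$ is covered by open substacks on which this map is a projection $F\times V\times J\to V\times J$, with $V$ open in $(\Gr^{(N)})^n\times S$. There $B$ is pulled back from $F\times V$, and (iii) applies.
\end{proof}

\begin{lem}\label{rotation}
Let $J=[\varepsilon,1]$ with $0<\varepsilon<1$. Let $\pi,\rho\colon\Hck\times J\to\Hck$ be the projection and the map induced by $(g(z),t)\mapsto g(z/t)$. Then $\rho^*A\simeq\pi^*A$ for every $A\in\Sphb$.
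\end{lem}

\begin{proof}
We claim that the counit $\pi^*\pi_*\rho^*A\to\rho^*A$ is an equivalence. This can be checked on stalks on the spaces $\Gr^{(N)}\times J$. By proper base change, it suffices to show that $\rho^*A$ is constant on each $\{g\}\times J$. Use the Cartan decomposition to write $g=hz^\lambda G_\cO$ with $h\in G_\cO$. Then $g(z/t)=h(z/t)z^\lambda G_\cO$, so the restriction of $\rho$ to $\{g\}\times J$ is isomorphic to a constant map. This proves the claim. Restricting the counit to $t=1$ gives $\pi_*\rho^*A\simeq A$.
\end{proof}

\begin{defin}
Let $c\in\C$, and let $x$ be a system over $S$. Its \emph{cone} with vertex $c$ is the system $\tilde x=\{\tilde a\mid a\in x\}$ over $S\times[0,1]$, where $\tilde a(s,t)=c+t(a(s)-c)$.
\end{defin}

\begin{thm}\label{cone}
Restriction to $t=1$ is an equivalence $\cC(S\times[0,1],\tilde x)\to\cC(S,x)$.
\end{thm}

\begin{proof}
The functor is monoidal and sends $A_{\tilde a}$ to $A_a$, so it is essentially surjective.

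Let $B,B'$ be objects of the source. Write $\map_J(B,B')$ for the mapping spectrum between their restrictions over $J\subset[0,1]$. As a stack, $(0,1]$ is the union of the intervals $[\varepsilon,1]$. So Lemma \ref{extended} gives
\[
\map_{[0,1]}(B,B')\simeq\map_{(0,1]}(B,B')\simeq\lim_\varepsilon\map_{[\varepsilon,1]}(B,B').
\]
It remains to show that $\map_{[\varepsilon,1]}(B,B')\to\map_{\{1\}}(B,B')$ is an equivalence.

Over $[\varepsilon,1]$, the substitution $z\mapsto c+t(z-c)$ is invertible and takes $z-\tilde a$ to $t(z-a)$. It identifies the map $m$ of \eqref{formula} for $\tilde x$ with the product of $[\varepsilon,1]$ and the map $m$ for $x$. Each component of $p$ changes by composition with $\rho$. By Lemma \ref{rotation} and proper base change, $B$ and $B'$ therefore become pullbacks along $\Hck(x,x)\times[\varepsilon,1]\to\Hck(x,x)$. Lemma \ref{homotopy} concludes the proof.
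\end{proof}

\section{The \texorpdfstring{$\E_3$}{E3}-structure}\label{sec-E3}

\subsection{The spherical category of a subset of the plane}

\begin{construction}\label{def-A}
Let $\cU$ be the category of finite families of subsets of $\C$. A morphism $(U_i)\to(V_j)$ is a partially defined map $\alpha$ of index sets such that, for each $j$, the $U_i$ with $\alpha(i)=j$ are pairwise disjoint subsets of $V_j$.

Let $\cJ_\cU$ be the category of triples $(S,(x_i),(U_i))$ in which the functions in $x_i$ take values in $U_i$. Its morphisms are the morphisms $(\phi,\alpha)$ of $\cJ$ for which $\alpha$ is a morphism of $\cU$. The projection $\cJ_\cU\to\cU$ is a cocartesian fibration, whose transport functors take unions of systems. Define
\[
\cA\colon\cU\to\Mon
\]
as the left Kan extension of $\cC$ along it. Its values are the colimits over the fibres. For a single subset $U$,
\[
\cA(U)=\colim_{(S,x)\in\cJ_U}\cC(S,x),
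\]
where $\cJ_U$ is the category of systems with values in $U$.
\end{construction}

\begin{lem}\label{Segal}
The projections induce an equivalence $\cA((U_i))\simeq\prod_i\cA(U_i)$.
\end{lem}

\begin{proof}
Compute the colimit first over the $x_i$, for fixed $S$, and then over $S$. The first colimit is filtered. The second is indexed by the opposite of the category of cubes, which has finite coproducts and is therefore sifted. Sifted colimits in $\Mon$ are computed on underlying $\infty$-categories and commute with finite products.
\end{proof}

\subsection{Specialization to a point}

\begin{prop}\label{convex}
If $U$ is convex and $c\in U$, the canonical monoidal functor $\Sphb\simeq\cC(*,c)\to\cA(U)$ is an equivalence. In particular, $\cA$ sends inclusions of nonempty convex sets to equivalences.
\end{prop}

\begin{proof}
Take cones with vertex $c$. There is a zigzag in $\cJ_U$, natural in $(S,x)$:
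\[
(S,x)\xleftarrow{\ t=1\ }(S\times[0,1],\tilde x)\xrightarrow{\ t=0\ }(S,c)\longleftarrow(*,c).
\]
The functor $\cC$ inverts the two arrows pointing left, by Theorem \ref{cone} and Lemma \ref{subfunctor}. We obtain a cocone $\psi_{S,x}\colon\cC(S,x)\to\cC(*,c)$, hence a functor $\psi\colon\cA(U)\to\cC(*,c)$.

Let $\kappa_{S,x}\colon\cC(S,x)\to\cA(U)$ be the colimit cocone. Its naturality along the zigzag gives an equivalence of cocones $\kappa_{S,x}\simeq\kappa_{*,c}\circ\psi_{S,x}$. Hence $\kappa_{*,c}\circ\psi\simeq\id$. In the other direction, $\psi\circ\kappa_{*,c}=\psi_{*,c}$ is the identity, because the two restrictions $\cC([0,1],c)\to\cC(*,c)$ are both inverse to pullback along $[0,1]\to*$.
\end{proof}

\begin{recall}\label{cubes}
Let $\cV$ be an $\infty$-category with finite products, with its cartesian monoidal structure. Define $\mathrm{Disk}(\R)^\otimes$ in the same way as $\cU$, using nonempty open intervals of $\R$.
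\begin{enumerate}
\item $\Alg_{\E_1}(\cV)$ is equivalent to the $\infty$-category of functors $\mathrm{Disk}(\R)^\otimes\to\cV$ that send families to products and inclusions of intervals to equivalences. The underlying object is the value on $\R$ \cite[Theorem 5.4.5.9, Example 5.4.5.3, Proposition 2.4.2.5]{HA}.
\item $\Alg_{\E_1}(\Alg_{\E_n}(\cV))\simeq\Alg_{\E_{n+1}}(\cV)$ (Dunn additivity, \cite[Theorem 5.1.2.2]{HA}).
\end{enumerate}
\end{recall}

\begin{thm}\label{bounded}
Convolution on $\Sphb$ underlies an $\E_3$-monoidal structure.
\end{thm}

\begin{proof}
Forming rectangles in $\C=\R^2$ gives a functor
\[
\mathrm{Disk}(\R)^\otimes\times\mathrm{Disk}(\R)^\otimes\to\cU,\qquad((U_i),(V_j))\mapsto(U_i\times V_j)_{i,j}.
\]
By Lemma \ref{Segal} and Proposition \ref{convex}, its composite with $\cA$ satisfies the conditions of Recall \ref{cubes}(1) in each variable. So it defines an object of $\Alg_{\E_1}(\Alg_{\E_1}(\Mon))\simeq\Alg_{\E_3}(\Cat)$. The underlying monoidal $\infty$-category is $\cA(\C)\simeq\Sphb$.
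\end{proof}

\begin{rem}
The functor $\psi$ makes the braiding explicit. For $a\neq b$, both $A_a\star B_b$ and $B_b\star A_a$ are the image of $(A,B)$ under $\cC(*,a)\times\cC(*,b)\to\cC(*,\{a,b\})$. The resulting equivalence extends over the cone, and at $t=0$ it gives $A\star B\simeq B\star A$. This is the procedure of \cite[\S5]{MV}, carried out along a segment.
\end{rem}

\subsection{Proof of the main result}\label{sec-main}

\begin{proof}[Proof of Theorem \ref{main}]
First let $\cE=\Sp$, and write $\Sph$ for the colimit of the $\Sph_N$ in $\Prl$. It is the limit along the right adjoints $i^!$ of the direct images. Since $i^!i_*\simeq\id$, it contains $\Sphb$ as a full subcategory.

Call a functor $(\Sphb)^n\to\Sphb$ \emph{admissible} if it restricts, for each $N$, to a functor $\Sph_N^n\to\Sph_{N'}$ preserving colimits in each variable. Admissible functors form a suboperad of the endomorphism $\infty$-operad of $\Sphb$. The $n$-fold convolution is admissible by Recall \ref{sheaves}(1). The spaces $\E_3(n)$ are connected, so the structure of Theorem \ref{bounded} lands in this suboperad.

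Now consider the endomorphism $\infty$-operad of the object $\Sphb\to\Sph$ of $\mathrm{Fun}(\Delta^1,\Cat)$. Let $\mathcal P$ be the suboperad of operations that are admissible on $\Sphb$ and preserve colimits in each variable on $\Sph$. We have $\Sph^{\otimes n}\simeq\colim_N\Sph_N^{\otimes n}$, so an admissible functor has a contractible space of extensions to an operation of $\mathcal P$. Thus $\mathcal P$ is equivalent to the operad of admissible functors. We obtain maps of $\infty$-operads $\E_3\to\mathcal P\to(\Prl)^\otimes$, which make $\Sph$ an $\E_3$-algebra in $\Prl$.

For general $\cE$, apply the symmetric monoidal functor $-\otimes\cE\colon\Prl\to\Prl_\cE$. It preserves colimits, so $\Sph\otimes\cE\simeq\Cons_{G_\cO}(\Gr;\cE)$ by Proposition \ref{models}. Inverse images, tensor products and proper direct images are $\cE$-linear and commute with extension of coefficients. So the product of bounded sheaves is still convolution.
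\end{proof}

\begin{proof}[Proof of Corollary \ref{small}]
The subcategory contains the unit. A stalk of $A\star B$ is the object of sections of $p^*(A\boxtimes B)$ on a projective variety. This variety has a finite triangulation on whose open simplices the sheaf is constant. By Recall \ref{triangulations}, the stalk is a finite limit of tensor products of stalks of $A$ and $B$, so it lies in $\cE^\omega$. Hence the subcategory is closed under convolution and inherits the $\E_3$-structure. Finally, Ind-completion is symmetric monoidal \cite[\S4.8.1]{HA}.
\end{proof}

\appendix

\section{Recollections and complements on sheaves}\label{app-sheaves}

\subsection{Sheaves on topological stacks}\label{app-stacks}

A \emph{space} is a second countable locally compact Hausdorff space. A \emph{stack} is a sheaf of $\infty$-groupoids on spaces, for the topology of open covers. Put $\cD(T)=\Shv(T;\Sp)$ for a space, and $\cD(Y)=\lim_{T\to Y}\cD(T)$ for a stack, the limit being along inverse images. Then $\cD$ takes colimits of stacks to limits of symmetric monoidal $\infty$-categories, and each $f^*$ has a right adjoint $f_*$. We write $\map$ for mapping spectra and $\bS$ for the sphere spectrum.

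A map of spaces is a \emph{submersion} if it is locally a projection $T\times\R^d\to T$. A map of stacks is proper, or a submersion, if all its base changes to spaces are such maps of spaces.

\begin{recall}\label{sheaves}
For spaces, (1)--(3) below are proved in \cite{Vol}. Parts (1) and (2) pass to stacks by taking limits, thanks to their base change assertions.
\begin{enumerate}
\item If $f$ is proper, $f_*$ preserves colimits, commutes with all base changes, and satisfies the projection and K\"unneth formulas.
\item If $f$ is a submersion, $f^*$ has a left adjoint $f_\#$ that commutes with all base changes and satisfies the projection formula. By adjunction, pullback along a submersion commutes with all direct images.
\item For a space $T$ we have $\Shv(T;\cE)\simeq\cD(T)\otimes\cE$.
\item On a space of finite covering dimension, stalks detect equivalences \cite[\S\S7.2.1, 7.2.3]{HTT}.
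\item The functor $-\otimes\cE$ preserves the limit of a diagram in $\Prl$ whose transition functors have left adjoints. Indeed, such a limit is the colimit along the left adjoints \cite[\S5.5.3]{HTT}, and $-\otimes\cE$ preserves colimits and adjunctions in $\Prl$.
\end{enumerate}
\end{recall}

\begin{lem}[Homotopy invariance]\label{homotopy}
Let $F$ be a stack with a homotopy $F\times[0,1]\to F$ from the identity to a constant map. For every stack $Y$, pullback along $\pi\colon Y\times F\to Y$ is fully faithful.
\end{lem}

\begin{proof}
For $F=[0,1]$, Recall \ref{sheaves}(1) gives $\pi_*\pi^*A\simeq A\otimes\Gamma([0,1];\bS)\simeq A$. So for $A,B\in\cD(Y)$, the functor $F\mapsto\map(\pi^*A,\pi^*B)$ inverts all projections $F\times[0,1]\to F$. It therefore identifies homotopic maps and inverts homotopy equivalences.
\end{proof}

\subsection{Models for the spherical Hecke category}

\begin{prop}\label{models}
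There are equivalences $\Sph_N(\cE)\simeq\cD(\Hck^{(N)})\otimes\cE$, compatible with inverse and direct images as $N$ varies.
\end{prop}

\begin{proof}
Put $H=G_\cO^{(\ell)}$ and $Y=\Gr^{(N)}$. An $H$-equivariant sheaf on $Y$ becomes constant after pullback along an orbit map, and orbit maps have local sections over the orbit. So constructibility is automatic, and $\Sph_N(\cE)=\lim_n\Shv(H^n\times Y;\cE)$. This limit can be computed using only the face maps, which are submersions. By Recall \ref{sheaves}(2), (3) and (5), it is $\cD(H\backslash Y)\otimes\cE$.

It remains to see that pullback along $G_\cO\backslash Y\to H\backslash Y$ is an equivalence. Over $T=H^n\times Y$ this map becomes $T\times BK\to T$, where $K=\ker(G_\cO\to H)$. The homotopy $g(z)\mapsto g(tz)$ contracts $K$. By Lemma \ref{homotopy}, the functor
\[
\cD(T)\to\cD(T\times BK)=\lim_k\cD(T\times K^k)
\]
is a limit of fully faithful functors. Every component of an object of the target is pulled back from the component $k=0$, so the functor is an equivalence.

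These identifications commute with inverse images, hence with their right adjoints.
\end{proof}

\subsection{Correspondences}

Let $\Tup$ be the $\infty$-category of finite tuples of stacks. A morphism $p\colon(Z_b)\to(Y_a)$ consists of a partially defined map $\beta$ from the indices $a$ to the indices $b$, and maps $p_a\colon Z_{\beta(a)}\to Y_a$. Thus $\Tup^\op$ is the cocartesian $\infty$-operad on the opposite of the $\infty$-category of stacks. By \cite[Theorem 2.4.3.18]{HA}, $\cD$ extends to a functor $\Tup^\op\to\Cat$, with
\[
\cD((Y_a))=\prod_a\cD(Y_a),\qquad(p^*A)_b=\bigotimes_{\beta(a)=b}p_a^*A_a.
\]
Call a morphism \emph{vertical} if $\beta$ is a bijection. For vertical $m$, the functor $m^*$ has the componentwise right adjoint $m_*$. The base change of a vertical morphism $(Y'_a)\to(Y_a)$ along $p$ exists and is vertical. Its components are $Z_b\times_{\prod Y_a}\prod Y'_a$, with products over $\beta^{-1}(b)$.

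For a category $\cI$, let $\Tw(\cI)$ be the category whose objects are the arrows of $\cI$, with a morphism $u''uu'\to u$ for each factorization. A functor $Z$ on it has maps $p\colon Z(vu)\to Z(u)$ and $m\colon Z(vu)\to Z(v)$. In particular, each $u\colon k\to k'$ gives a span
\[
Z(\id_k)\xleftarrow{\ p_u\ }Z(u)\xrightarrow{\ m_u\ }Z(\id_{k'}).
\]

\begin{lem}\label{unfurl}
Let $Z\colon\Tw(\cI)\to\Tup$ be a functor, and let $\cH_k\subset\cD(Z(\id_k))$ be full subcategories. Suppose that for all $u\colon k\to k'$ and $v\colon k'\to k''$:
\begin{enumerate}
\item[(a)] $m\colon Z(vu)\to Z(v)$ is vertical;
\item[(b)] $Z(vu)\to Z(u)\times_{Z(\id_{k'})}Z(v)$ is an equivalence;
\item[(c)] for $A\in\cH_k$, the object $m_{u*}p_u^*A$ lies in $\cH_{k'}$, and the base change map $p_v^*m_{u*}\to m_*p^*$ is an equivalence on $p_u^*A$.
\end{enumerate}
Then there is a functor $\cI\to\Cat$ with $k\mapsto\cH_k$ and $u\mapsto m_{u*}p_u^*$.
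\end{lem}

\begin{proof}
Let $\Span(\Tup)$ be the $\infty$-category of spans with vertical right leg. By \cite[Theorem A]{HHLN}, a functor $\cI\to\Span(\Tup)$ is the same as a functor $Z$ that satisfies (a) and for which $Z(u''uu')\simeq Z(uu')\times_{Z(u)}Z(u''u)$. The last condition follows from (b) by pasting.

Let $\mathcal X\to\Tup$ be the cartesian fibration classified by $\cD(-)^\op$. By \cite[Proposition 2.6]{HHLN}, the spans in $\mathcal X$ whose left leg is cartesian and whose right leg has vertical image form an $\infty$-category over $\Span(\Tup)$. Its fibre over $Y$ is $\cD(Y)^\op$. The space of morphisms $(Y,A)\to(Y',A')$ over a span $(p,m)$ is
\[
\mathrm{Map}(m^*A',p^*A)\simeq\mathrm{Map}(A',m_*p^*A).
\]
So this is a locally cocartesian fibration, with transport functors $m_*p^*$.

Pull it back to $\cI$, and take the full subcategory on the objects of the $\cH_k$. By (c), the result is still locally cocartesian. The comparison map $m_{v*}p_v^*m_{u*}p_u^*A\to m_{vu*}p_{vu}^*A$ is $m_{v*}$ applied to the base change map, so it is an equivalence. Hence locally cocartesian edges compose, and the fibration is cocartesian \cite[Proposition 2.4.2.8]{HTT}. Straighten it and pass to opposite categories.
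\end{proof}

\section{The two colimits along the filtration}\label{app-colimits}

We prove the comparison announced in Remark \ref{conventions}. The use of a Serre functor is modelled on results for D-modules in \cite{GY} and \cite{Ber}.

\begin{recall}\label{triangulations}
A compact semialgebraic set has a finite semialgebraic triangulation compatible with any finite semialgebraic partition, and every semialgebraic set has finite homotopy type \cite[Chapter 9]{BCR}. Sheaves that are constant on the open simplices are closed under limits and colimits. They are the functors on the finite poset of simplices, and their stalks are their sections on open stars (a special case of \cite{PT}). In particular, such a sheaf of spectra is compact in this subcategory if its stalks are finite.

Let $L$ be a complex linear algebraic group, and $d$ the dimension of a maximal compact subgroup. Atiyah duality for that subgroup, with its invariant framing, gives an equivalence of spectra with $L$-action
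\begin{equation}\label{Atiyah}
\bS^L\simeq\Sigma^{-d}\,\bS[L].
\end{equation}
\end{recall}

\begin{prop}
There is an equivalence $\hSph(\cE)\simeq\Cons_{G_\cO}(\Gr;\cE)$ in $\Prl_\cE$.
\end{prop}

\begin{proof}
Fix $N$, put $Y=\Gr^{(N)}$ and $H=G_\cO^{(\ell)}$, and triangulate $Y$ compatibly with the orbits. Let $q\colon Y\to H\backslash Y$ be the quotient map, which is a submersion. For each orbit $\lambda$, choose a point $e_\lambda\colon*\to H\backslash Y$ in it.

\emph{Generators of $\hSph$.} The functor $q^*$ preserves limits and colimits. By Recall \ref{triangulations}, so do the jointly conservative functors $e_\lambda^*$ on $\Sph_N$. Hence the restrictions $\Sph_{N+1}\to\Sph_N$ preserve limits, and have left adjoints. By Recall \ref{sheaves}(5), we may assume $\cE=\Sp$. It also follows that the functors $e_\lambda^*$ on $\hSph$ are corepresented by compact generators $P_\lambda$.

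\emph{Finiteness.} Put $I_\lambda=e_{\lambda*}\bS\in\Sphb$. For a spectrum $V$, the sheaf $q^*e_{\lambda*}V$ is the direct image of a constant sheaf along the orbit map $H\to Y$. Its stalks have the form $V^F$, where $F$ is the preimage of an open star and so has finite homotopy type. Thus $I_\lambda$ has finite stalks, and the functor
\[
V\mapsto e_\mu^*e_{\lambda*}V\simeq\map(e_\lambda^*P_\mu,V)
\]
preserves colimits. Therefore $\map(P_\lambda,P_\mu)\simeq e_\lambda^*P_\mu$ is a finite spectrum.

\emph{The $I_\lambda$ with $\lambda\subset Y$ are compact generators of $\Sph_N$.} Since $I_\lambda$ is a direct image under $q$, it is a retract of $q_*q^*I_\lambda$. The projection formula and \eqref{Atiyah} give
\[
q_*q^*I_\lambda\simeq I_\lambda\otimes\bS^H\simeq\Sigma^{-d}q_\#q^*I_\lambda.
\]
This object is compact, because $\map(q^*I_\lambda,q^*(-))$ preserves colimits by Recall \ref{triangulations}.

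Now let $A\in\Sph_N$ be nonzero. Among the orbits $j\colon BL\to H\backslash Y$ with $j^!A\neq0$, choose one of minimal dimension, and call it $\lambda$. Sheaves supported on its boundary have no nonzero maps to $A$, so $\map(I_\lambda,A)\simeq\map(j^*I_\lambda,j^!A)$. We have $j^*I_\lambda=\bS^L$. By \eqref{Atiyah}, this mapping spectrum is a shift of the stalk of $j^!A$, and is nonzero.

It follows that $\Sph\simeq\mathrm{Ind}(\mathcal T)$, where $\mathcal T\subset\Sphb$ is the thick subcategory generated by all the $I_\lambda$.

\emph{The equivalence.} For compact $P\in\hSph$, let $\nu P$ represent the functor $A\mapsto\map(P,A)^\vee$, where $\vee$ is the Spanier--Whitehead dual. Then $\nu$ is exact and $\nu P_\lambda\simeq I_\lambda$. On mapping spectra, $\nu$ is the biduality map
\[
\map(P,P')\to\map(\nu P,\nu P')\simeq\map(P',\nu P)^\vee\simeq\map(P,P')^{\vee\vee},
\]
which is an equivalence by finiteness. So $\nu$ identifies the compact objects of $\hSph$ with $\mathcal T$, and $\hSph\simeq\mathrm{Ind}(\mathcal T)\simeq\Sph$.
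\end{proof}

\end{document}
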